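# Every corona is a Gromov boundary: equivariant strong hyperbolization of coarse compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya, Oguni and Yamauchi showed that the metrizable coarse compactifications of a proper metric space correspond to controlled products, which are non-linear analogues of Gromov products. We show that genuine Gromov products suffice: every such compactification is the Gromov compactification of a strongly hyperbolic metric that is uniformly and coarsely equivalent to the given one. The metric can be made invariant under a proper isometric group action exactly when the group acts on the compactification as a convergence group. Consequently, every convergence action on a compact metrizable space with at least three points is a Möbius action for some compatible metric.

## 1. Introduction

Throughout, $(X,d)$ is an unbounded proper metric space with base point $o$, and $Z=X\sqcup\partial X$ is a metrizable compactification, with metric $\sigma$. We call $Z$ *coarse*, and $\partial X$ a *corona*, if $Z$ is dominated by the Higson compactification. Equivalently, for sequences in $X$,

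$$x_i\to\xi\in\partial X\ \text{ and }\ \sup_i d(x_i,y_i)<\infty\quad\Longrightarrow\quad y_i\to\xi. \tag{H}$$

For a symmetric function $\Phi$, write $(x|y)^\Phi_p=\frac12(\Phi(p,x)+\Phi(p,y)-\Phi(x,y))$. We omit $\Phi$ when it is the ambient metric. A metric $D$, not necessarily geodesic, is *$\delta$-hyperbolic* if $(x|y)_p\ge\min\{(x|z)_p,(z|y)_p\}-\delta$ for all $x,y,z,p$. It is *strongly hyperbolic* [NS] if always

$$e^{-(x|y)_p}\le e^{-(x|z)_p}+e^{-(z|y)_p}.$$

Equivalently, $e^{D/2}$ satisfies Ptolemy's inequality. Such a metric is $(\log2)$-hyperbolic.

A continuous action of a locally compact second countable group $G$ on a compact metrizable space $M$ is a *convergence action* if every sequence in $G$ has a subsequence $(g_i)$ that either converges or *collapses*. Collapsing means that, for some $a,b\in M$, we have $g_i\to a$ uniformly on compact subsets of $M\setminus\{b\}$.

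### Previous results

A *controlled product* on $X$ is a symmetric function $(\cdot|\cdot)\ge0$ for which there are non-decreasing functions $\rho_1,\dots,\rho_4$ such that

$$\min\{(x|y),(y|z)\}\le\rho_1((x|z)),\qquad (x|y)\le\rho_2(d(o,x)),\qquad d(o,x)\le\rho_3((x|y),d(x,y)),$$

and every $x$ with $d(o,x)>\rho_4(R)$ satisfies $(x|y)\ge R$ for some $y$ with $d(o,y)\le\rho_4(R)$. The strongest earlier results I know are the following.

1. Fukaya, Oguni and Yamauchi [FOY, Theorem 1.12] proved that Gromov's boundary construction is a bijection from coarse equivalence classes of controlled products to equivalence classes of coarse compactifications. Later descriptions, which also cover non-metrizable compactifications, use proximity relations or function algebras [GS, Har]. These descriptions do not produce hyperbolic metrics.

2. Bonk and Schramm [BS] realized every compact metric space as a Gromov boundary. Ding and Zalloum [DZ], building on Bowditch [Bo] and answering a question of Kapovich, recently proved an equivariant version. Every convergence action of a discrete group on a perfect compact metrizable space is the boundary action of a proper isometric action on a geodesic hyperbolic space. Here no space $X$ is prescribed, the hyperbolic space is not asserted to be proper, and what one obtains on the boundary is a quasi-Möbius action.

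3. Strongly hyperbolic invariant metrics, and hence exactly Möbius boundary actions, were known for CAT($-1$) spaces and for word-hyperbolic groups [Bou, M, NS].

### New results

Call a metric $D$ on $X$ *equivalent* to $d$ if, for all sequences,

$$D(x_i,y_i)\to0\iff d(x_i,y_i)\to0,\qquad D(x_i,y_i)\to\infty\iff d(x_i,y_i)\to\infty .$$

The second condition alone is *coarse equivalence*. An equivalent metric is proper.

**Theorem A.** *Let $G$ be a locally compact second countable group, possibly trivial. Suppose that $G$ acts continuously on $Z$, preserves $X$, and acts properly and isometrically on $(X,d)$. The following are equivalent.*

* **(a)** *$Z$ is coarse and the action on $Z$ is a convergence action.*
* **(b)** *There is a $G$-invariant strongly hyperbolic metric $D$ on $X$, equivalent to $d$, whose Gromov compactification is $Z$.*
* **(c)** *There are a proper geodesic hyperbolic space $Y$ with a continuous proper isometric $G$-action, and an equivariant coarse embedding $X\to Y$ that extends to a topological embedding $Z\to Y\cup\partial Y$ carrying $\partial X$ onto $\partial Y$.*

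*In (b), $Z$ is also the horofunction compactification of $(X,D)$.*

For trivial $G$, this strengthens the main theorem of [FOY].

**Corollary B.** *Every coarse compactification of $X$ is the Gromov compactification of a strongly hyperbolic metric equivalent to $d$. Every controlled product on $X$ is coarsely equivalent to the Gromov product of such a metric.*

The equivariant case strengthens [DZ]. It also extends the existence of Möbius boundary metrics from hyperbolic groups to all convergence groups.

**Corollary C.** *Let a locally compact second countable group $G$ have a convergence action on a compact metrizable space $M$ with at least three points.*

1. *There are a compatible metric $\varrho$ on $M$ satisfying Ptolemy's inequality, and a continuous positive function $(g,\xi)\mapsto|g'|(\xi)$, such that*
$$\varrho(g\xi,g\eta)^2=|g'|(\xi)\,|g'|(\eta)\,\varrho(\xi,\eta)^2 .$$
*In particular, $G$ preserves the cross-ratios of $\varrho$ exactly.*
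2. *The action is the boundary action of a continuous proper isometric action on a proper geodesic hyperbolic space.*

Two natural strengthenings of Theorem A are false. First, $D$ cannot in general be geodesic, since $\mathbb R^2$ is not quasi-isometric to a geodesic hyperbolic space. Second, $Y$ cannot in general be CAT(0). Indeed, let $X$ be a coarse disjoint union of all finite integer-valued metric spaces. If $X$ coarsely embedded in a CAT(0) space, then by rounding distances up and taking ultraproducts so would every metric space, contrary to [EMN].

**Method.** Section 3 constructs a hyperbolic metric by counting nested annuli. That method is Bowditch's, and invariant non-crossing annulus systems are the key tool of [DZ]. We add control of the prescribed coarse structure. Section 4 is the main new step. It constructs invariant kernels with exponentially small four-point differences, without cocompactness or bounded geometry. Section 5 turns these into a strongly hyperbolic metric, using the exponential criterion of [M, NS].

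## 2. Preliminaries

**Injective hulls** ([L, Proposition 1.3 and §§2–3]). For a metric space $(X,D)$, let $E(X,D)$ be the set of functions $f:X\to\mathbb R$ satisfying $f(x)=\sup_y(D(x,y)-f(y))$, with the supremum metric. It is complete and geodesic, and it is hyperbolic if $D$ is. The map $x\mapsto D(x,\cdot)$ embeds $X$ isometrically, and the distance from $f$ to $x$ is $f(x)$. Isometries of $X$ extend by $gf=f\circ g^{-1}$.

**Frink's lemma** [Fr]. Let $q\ge0$ be symmetric, vanish exactly on the diagonal, and satisfy $q(x,z)\le2\max\{q(x,y),q(y,z)\}$. Then the infimum $\rho(x,y)$ of $\sum q(x_i,x_{i+1})$ over finite sequences from $x$ to $y$ is a metric with $q/4\le\rho\le q$.

Say that a product $(\cdot|\cdot)$ on $X$ *induces* $Z$ if, whenever $x_i\to\xi$ and $y_i\to\eta$ in $Z$,

$$(x_i|y_i)\to\infty\iff\xi=\eta\in\partial X .$$

**Lemma 2.1.** *Let $D$ be a hyperbolic metric equivalent to $d$. Its Gromov compactification is $Z$ if and only if $(\cdot|\cdot)^D_o$ induces $Z$. In that case $(\cdot|\cdot)^D_o$ is a controlled product on $(X,d)$.*

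*Proof.* Hyperbolicity and coarse equivalence give $\rho_1,\rho_2,\rho_3$. By [FOY, Lemma 2.8], the union of $X$ and its Gromov boundary is the completion of $X$ for the uniformity with basic entourages $\{(x|y)_o>n\}\cup\{d(x,y)<1/n\}$. If the product induces $Z$, passing to convergent subsequences gives

$$\sigma(x_i,y_i)\to0\iff\min\{d(x_i,y_i),e^{-(x_i|y_i)_o}\}\to0. \tag{2.1}$$

So the uniformity is that of $\sigma$, and the completion is $Z$. The converse follows from the definition of the topology. Finally, compactness gives $\rho_4$ by [FOY, Theorem 1.8]. ∎

## 3. A hyperbolic metric

In Sections 3–5 we assume (a). Put $\operatorname{dep}(x)=d(x,Go)$.

**Proposition 3.1.** *There is a $G$-invariant hyperbolic metric $D_0$ on the set $X$ such that:*

1. *$D_0$ is coarsely equivalent to $d$;*
2. *its Gromov product at $o$ induces $Z$;*
3. *if $\operatorname{dep}(u_i)$, $d(u_i,x_i)$ and $d(u_i,y_i)$ all tend to infinity, then $(x_i|y_i)^{D_0}_{u_i}\to\infty$.*

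The metric $D_0$ will be discrete. The topology is restored in Section 5.

### Step 1: two compactness facts

By (H), for $\alpha,R>0$ the following set is bounded:

$$L(\alpha,R)=\{x\in X:\ d(x,y)\le R\text{ and }\sigma(x,y)\ge\alpha\text{ for some }y\in X\}.$$

Also, for each $\alpha>0$ there is $\theta(\alpha)>0$ such that, for $P,Q\subset Z$ and $g\in G$,

$$\min\{\sigma(P,Q),\operatorname{diam}_\sigma gP,\operatorname{diam}_\sigma gQ\}\ge\alpha\quad\Longrightarrow\quad\sigma(gP,gQ)\ge\theta(\alpha). \tag{3.1}$$

Otherwise, take $P_i,Q_i,g_i$ satisfying the hypothesis with $\sigma(g_iP_i,g_iQ_i)\to0$. A convergent subsequence of $(g_i)$ is impossible, since its inverses would be equicontinuous. Along a collapsing subsequence, one of $P_i,Q_i$ is at distance at least $\alpha/2$ from the exceptional point $b$. The diameter of its image then tends to zero, which is also impossible.

### Step 2: non-crossing annuli

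An *annulus* is an ordered pair $A=(A^-,A^+)$ of disjoint non-empty closed subsets of $Z$. It *separates $P$ from $Q$* if $P\subset A^-$ and $Q\subset A^+$. Put $-A=(A^+,A^-)$. Write $A\le B$ if $Z\setminus A^+\subset B^-$. This relation is transitive, is reversed by negation, and implies $A^-\subset B^-$ and $A^+\supset B^+$. Two annuli *cross* if each side of one meets each side of the other.

Let $r_n=4^n$. Choose $0<s_1<\sigma(o,\partial X)$. Given $s_n$, put $L_n=L(s_n/2,2r_n)$ and choose $s_{n+1}>0$ with

$$s_{n+1}\le s_n/2,\qquad 2s_{n+1}<\theta(s_n/2),\qquad s_{n+1}<\sigma(L_n,\partial X).$$

Choose $t_n$ such that $d(o,x)<t_n-r_n$ for all $x\in L_n$. Define

$$A_{\xi,n}=\big(\bar B_\sigma(\xi,s_{n+1}),\ Z\setminus B_\sigma(\xi,s_n)\big)\qquad(\xi\in\partial X),$$

$$B_{u,n}=\big(\bar B_d(u,r_n),\ Z\setminus B_d(u,r_{n+1})\big)\qquad(u\in X,\ \operatorname{dep}(u)\ge t_n).$$

Then $A_{\xi,n+1}\le A_{\xi,n}$, and $B_{u,n}\le B_{u,n+1}$ when both are defined.

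Call $\pm gA_{\xi,n}$ (for $g\in G$) *boundary annuli* of level $n$, and $\pm B_{u,n}$ *ball annuli* of level $n$. Let $\mathcal A$ consist of all these annuli, labelled by type and level. Two members are equal when both the pair of sets and the label agree. The family $\mathcal A$ is invariant under $G$ and under negation.

The two sides of $A_{\xi,n}$ are at $\sigma$-distance at least $s_n/2$, and $A^-_{\xi,n}$ misses $L_n$. The two sides of $B_{u,n}$ are at $d$-distance at least $3r_n$ in $X$. Hence

$$\text{if a member of level $n$ separates $x\in X$ from $y\in X$, then }d(x,y)>2r_n. \tag{3.2}$$

*No two members of $\mathcal A$ cross.* For two boundary annuli, it suffices to consider $gA_{\eta,m}$ and $A_{\xi,n}$ with $m\le n$. If they cross, both sides of $gA_{\eta,m}$ have diameter at least $s_n/2$. By (3.1) these sides are more than $2s_{n+1}$ apart, so they cannot both meet $A^-_{\xi,n}$.

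By (3.2), $B_{u,n}$ crosses no member of level at least $n$. By invariance, the remaining case is $B_{u,n}$ and $A_{\xi,m}$ with $m<n$. If $\bar B_d(u,r_n)$ met both sides of $A_{\xi,m}$, it would meet $L_n$. This would give $d(o,u)<t_n$, a contradiction.

### Step 3: chain lengths

A *chain* is a sequence $A_1\le\dots\le A_k$ of distinct members of $\mathcal A$. Let $N(P,Q)$ be the supremum of the lengths of chains whose members all separate $P$ from $Q$. The function $N$ is symmetric and invariant, and does not increase when its arguments are enlarged. We write $xy$ for $\{x,y\}$ and $Py$ for $P\cup\{y\}$.

*For each $R$, the numbers $N(x,y)$ with $x,y\in X$ and $d(x,y)\le R$ are bounded.* By (3.2), only boundedly many labels occur. So consider a chain separating $x$ from $y$ with a single label, of level $n$. Its members are distinct as pairs of sets. Any four successive members satisfy

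$$A_i^+\cap A_{i+3}^-\ne\emptyset. \tag{3.3}$$

Otherwise all the inclusions
$$Z\setminus A_i^+\subset A_{i+1}^-\subset Z\setminus A_{i+1}^+\subset A_{i+2}^-\subset Z\setminus A_{i+2}^+\subset A_{i+3}^-$$
would be equalities, giving $A_{i+1}=A_{i+2}$.

Suppose the chain consists of ball annuli. If $x\in B^-_{u,n}\cap B^-_{u',n}$, then $B^-_{u',n}\subset\bar B_d(u,3r_n)$ misses $B^+_{u,n}$. By (3.3), at most three members have $x$ in their inner ball. The same holds for $y$, so the length is at most six.

Suppose the chain consists of boundary annuli, and put $L=L(s_n/2,R)$. If $\pm gA_{\xi,n}$ separates $x$ from $y$, then $g^{-1}x\in L$. After translating, we may therefore assume $x\in L$. All relevant $g$ then lie in the relatively compact set $\{g:gL\cap L\ne\emptyset\}$. So the sides of each member are at $\sigma$-distance at least some $\gamma=\gamma(n,R)>0$. Points chosen in the sets $A^+_{3i-2}\cap A^-_{3i+1}$ are pairwise at least $\gamma$ apart. Compactness of $Z$ bounds their number, proving the claim.

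Next, for non-empty $P,Q\subset X$ and $y\in X$,

$$N(P,Qy)+N(Py,Q)-2\ \le\ N(P,Q)\ \le\ N(P,Qy)+N(Py,Q)+1. \tag{3.4}$$

For the upper bound, note that in any chain $y$ lies on the plus side of an initial segment and on the minus side of a final segment, and these segments omit at most one member.

For the lower bound, take chains $A_1\le\dots\le A_k$ separating $P$ from $Qy$ and $B_1\le\dots\le B_l$ separating $Py$ from $Q$. We may assume $k,l\ge2$. The sets $A_k^-\cap B_1^-$, $A_k^+\cap B_1^+$ and $A_k^+\cap B_1^-$ are non-empty, so $A_k^-\cap B_1^+=\emptyset$. Thus
$$Z\setminus A_{k-1}^+\subset A_k^-\subset Z\setminus B_1^+\subset B_2^-.$$
Hence $A_1,\dots,A_{k-1},B_2,\dots,B_l$ is a chain. Its two parts have no member in common, since they have $y$ on opposite sides.

### Step 4: proof of Proposition 3.1

Set $D_0(x,y)=N(x,y)+1$ for $x\ne y$, and $D_0(x,x)=0$. By (3.4), this is a metric, and

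$$(x|y)^{D_0}_z=N(xy,z)+O(1). \tag{3.5}$$

Inserting first $z$ and then $w$ in (3.4) gives

$$N(x,y)=N(x,yzw)+N(y,xzw)+N(xz,yw)+N(xw,yz)+O(1).$$

Therefore $D_0(x,y)+D_0(z,w)=S-2N(xy,zw)+O(1)$, where $S$ is symmetric in the four points. Since no members cross, at most one of $N(xy,zw)$, $N(xz,yw)$, $N(xw,yz)$ is non-zero. So the two largest of the three pair sums differ by $O(1)$, which is hyperbolicity.

The chains $B_{u,1}\le\dots\le B_{u,k}$ and (3.5) give (3). The chains formed by the $A_{\xi,n}$ give

$$N(x_iy_i,K)\to\infty\quad\text{if $K\subset X$ is bounded and }x_i,y_i\to\xi\in\partial X. \tag{3.6}$$

Step 3 gives one half of (1). For the other, suppose $d(x_i,y_i)\to\infty$ while $D_0(x_i,y_i)$ is bounded. By (3), applied to $(y_i|y_i)_{x_i}$, the sequence $\operatorname{dep}(x_i)$ is bounded. After translating and passing to a subsequence, $(x_i)$ is bounded and $(y_i)$ converges to a boundary point. This contradicts (3.6).

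For (2), let $x_i\to\xi$ and $y_i\to\eta$. If $\xi=\eta\in\partial X$, use (3.5) and (3.6). If either limit lies in $X$, the products are bounded by (1). Otherwise, choose $n$ with $s_n<\sigma(\xi,\eta)$ and a point $x'\in X\cap A^-_{\xi,n}$. For large $i$, the annulus $A_{\xi,n}$ separates $x_ix'$ from $y_io$. Hence $N(x_iy_i,x'o)=0$, and (3.4) gives $N(x_iy_i,o)\le N(x',o)+1$. So the products are bounded. ∎

## 4. Kernels with exponential decay

Let $E=E(X,D_0)\supset X$, with distance $|pq|$. It is geodesic and $\delta$-hyperbolic for some $\delta\ge1$, and $G$ acts on it by isometries. We do not need this action to be continuous. In Sections 4 and 5, Gromov products without a superscript are taken in $E$. Put $\kappa=(\log2)/(2\delta)$, and fix $F$ such that $|xy|\le F$ whenever $x,y\in X$ and $d(x,y)\le1$.

### Regular kernels

A *kernel* is a symmetric function $\Phi:E\times E\to[0,\infty)$ vanishing on the diagonal. For a quadruple $\mathbf q=(x,y;z,w)$, put

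$$\ell(\mathbf q)=\tfrac12\big(\min\{|xz|+|yw|,\ |xw|+|yz|\}-|xy|-|zw|\big),$$

$$\Box\Phi(\mathbf q)=\Phi(x,z)+\Phi(y,w)-\Phi(x,w)-\Phi(y,z).$$

Call $\Phi$ *regular* if

$$\|\Phi\|:=\sup\{e^{\kappa\ell(\mathbf q)}|\Box\Phi(\mathbf q)|:\ \ell(\mathbf q)\ge-\delta\}<\infty .$$

**Lemma 4.1.** *Let $\Phi$ be regular.*

1. *If $(a|b)_p\le\delta$, then $|\Phi(a,b)-\Phi(a,p)-\Phi(p,b)|\le2\|\Phi\|$.*
2. *For all $a,a',b$, we have $|\Phi(a,b)-\Phi(a',b)|\le3\|\Phi\|(1+|aa'|)$.*
3. *If $p$ lies on a geodesic $[x,z]$ and $|xp|=(y|z)_x$, then $|(y|z)_x^\Phi-\Phi(x,p)|\le3\|\Phi\|$.*

*Proof.* For (1), use $\ell(a,p;b,p)=-(a|b)_p$.

If $|aa'|\le1$, then (1) with $b=a$ and $p=a'$ gives $\Phi(a,a')\le\|\Phi\|$. Another application gives $|\Phi(a,b)-\Phi(a',b)|\le3\|\Phi\|$. Subdividing a geodesic proves (2).

In (3), the products $(x|y)_p$ and $(y|z)_p$ are equal, so both are at most $(x|z)_p+\delta=\delta$. Apply (1) to the three pairs among $x,y,z$. ∎

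For $\mathbf q=(x,y;z,w)$, a *cross pair* is a pair $(a,b)\in\{x,y\}\times\{z,w\}$. The next lemma gives a common coordinate along the four tubes

$$T_R(a,b)=\{p\in E:(a|b)_p\le R\}$$

belonging to cross pairs. Each tube is a bounded set.

**Lemma 4.2.** *Suppose $\ell=\ell(\mathbf q)\ge-\delta$. The function $\pi(p)=(x|y)_p-(z|w)_p$ is $2$-Lipschitz, and*

$$2(x|y)_p\ge\ell+\pi(p),\qquad2(z|w)_p\ge\ell-\pi(p). \tag{4.1}$$

*There is $c=c(R,\delta)$ such that, for every cross pair $(a,b)$ and all $p,q,u\in T_R(a,b)$,*

$$|pq|\le|\pi(p)-\pi(q)|+c, \tag{4.2}$$

$$\pi(p)\le\pi(u)\le\pi(q)\quad\Longrightarrow\quad\min\{|pu|,|uq|\}\le\tfrac12|pq|+c. \tag{4.3}$$

*Proof.* Gromov products are $1$-Lipschitz in the base point. The triangle inequality gives $(x|y)_p+(z|w)_p\ge\ell$, which is (4.1).

By symmetry, take $(a,b)=(x,z)$. Write $\approx$ for equality up to $O(R+\delta)$. For $p$ in the tube, $|xp|-R\le(p|z)_x\le|xp|$. For any $e\in E$ we have $(p|e)_x\le|xp|$, so two applications of hyperbolicity give

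$$(p|e)_x\approx\min\{|xp|,(e|z)_x\}.$$

Taking $e=q$ gives $|pq|\approx\big||xq|-|xp|\big|$. Taking $e=y$ gives $(x|y)_p\approx(|xp|-(y|z)_x)_+$. The same argument from the endpoint $z$ gives $(z|w)_p\approx((w|z)_x-|xp|)_+$. Thus $\pi(p)\approx f(|xp|)$, where

$$f(s)=(s-(y|z)_x)_+-((w|z)_x-s)_+ .$$

Now

$$(w|z)_x-(y|z)_x=\tfrac12(|xw|+|yz|-|xy|-|zw|)\ge\ell\ge-\delta. \tag{4.4}$$

So $f$ is non-decreasing, with slope at least $1$ outside an interval of length at most $\delta$. Hence, for a suitable $c$,

$$|xp|\le|xq|\quad\Longrightarrow\quad|pq|\le|xq|-|xp|+c\ \text{ and }\ \pi(q)-\pi(p)\ge|pq|-c.$$

This gives (4.2). In (4.3) we may assume $|pu|,|uq|>c$. The second inequality then forces $|xp|<|xu|<|xq|$, and the first gives $|pu|+|uq|\le|pq|+2c$. ∎

Write $I_j=\pi^{-1}[j,j+1)$ for $j\in\mathbb Z$.

### Bump functions

Apply Frink's lemma to the function equal to $e^{-2\kappa(a|b)_p}$ for $a\ne b$ and to $0$ for $a=b$. Call the resulting metric $\rho_p$. With $\chi(s)=\min\{1,(s-1)_+\}$, define for integers $k\ge0$

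$$\phi^k_{ab}(p)=\chi\big(8e^{2\kappa k}\rho_p(a,b)\big).$$

This expression is $G$-invariant, symmetric in $a,b$, and zero if $a=b$. It equals $1$ if $a\ne b$ and $(a|b)_p\le k$. For constants $R,C$ depending on $k$ and $\delta$, the family $\phi=\phi^k$ satisfies

$$\phi_{ab}=0\text{ outside }T_R(a,b),\qquad|\phi_{ab}(p)-\phi_{ab'}(p)|\le Ce^{-2\kappa(b|b')_p}. \tag{4.5}$$

In the setting of Lemma 4.2, suppose that $|\pi(p)-j|$ is at most a fixed constant. Then (4.1) and (4.5) give

$$\begin{aligned}|\phi_{xb}(p)-\phi_{yb}(p)|&\le C'e^{-\kappa(\ell+|j|)}&&\text{if }j\ge0,\\ |\phi_{az}(p)-\phi_{aw}(p)|&\le C'e^{-\kappa(\ell+|j|)}&&\text{if }j<0.\end{aligned} \tag{4.6}$$

### Two constructions

The first construction detects geodesics that stay near the orbit $Go$. It averages Hölder functions over the group, a familiar device (compare [Ham]).

**Lemma 4.3.** *For each $k\ge1$ there are an invariant regular kernel $\Lambda_k$ and $c_k>0$ such that $\Lambda_k(a,b)\ge c_k|ab|$ whenever some geodesic $[a,b]$ lies in the open $k$-neighbourhood of $Go$ in $E$.*

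*Proof.* Let $\mu$ be the image of left Haar measure under $g\mapsto go$. It is an invariant Borel measure on $(X,d)$, and $\mu(B_d(o,1))>0$. By properness and invariance, the outer measure of a set is bounded in terms of its $d$-diameter, hence also in terms of its $D_0$-diameter. For $u\in X$, define

$$\psi_{ab}(u)=\sup\{\phi^k_{ab}(u'):u'\in X,\ d(u,u')<1\},\qquad\Lambda_k(a,b)=\int_X\psi_{ab}\,d\mu .$$

The functions $\psi_{ab}$ are lower semicontinuous on $(X,d)$. They satisfy (4.5), and hence (4.6), with larger constants. In particular, $\Lambda_k$ is a finite invariant kernel.

Let $\ell(\mathbf q)\ge-\delta$. On $X\cap I_j$, the integrand of $\Box\Lambda_k(\mathbf q)$ is $O(e^{-\kappa(\ell+|j|)})$. There it vanishes outside four sets $T_R(a,b)\cap X\cap I_j$, whose outer measures are uniformly bounded by (4.2). Summing over $j$ proves regularity.

For the lower bound, let $a\ne b$. Choose points on $[a,b]$ spaced $2k+2F+1$ apart, starting at $a$, and an orbit point within distance $k$ of each. The open unit $d$-balls about these orbit points are disjoint, and $\psi_{ab}=1$ on each of them. ∎

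We have no uniform bound on $\|\Lambda_k\|$, so these kernels do not suffice far from the orbit. The second construction counts components instead of points, and needs no local finiteness.

**Lemma 4.4.** *There is $r>0$ such that every invariant $1$-Lipschitz function $h:E\to\mathbb R$ admits an invariant regular kernel $\Gamma_h$ with*

$$\Gamma_h(a,b)\ge\frac{\max_{[a,b]}h-\min_{[a,b]}h}{2r}-1$$

*for every geodesic $[a,b]$.*

*Proof.* Use $\phi=\phi^0$, with $R$ from (4.5) and $c$ from Lemma 4.2. Put $r=2c+2$ and $W=h^{-1}(2r\mathbb Z)$. For $0<t<1$, make

$$S_t(a,b)=\{p\in W:\phi_{ab}(p)>t\}$$

into a graph by joining points at distance at most $r$. Define

$$\Gamma_h(a,b)=\int_0^1\#\{\text{components of }S_t(a,b)\}\,dt .$$

The function $h$ is constant on each component, and $S_t(a,b)$ contains $W\cap[a,b]$ when $a\ne b$. This gives the lower bound. Symmetry, invariance and vanishing on the diagonal are clear.

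Fix $\mathbf q$ with $\ell(\mathbf q)\ge-\delta$ and a cross pair $(a,b)$, and write $S=S_t(a,b)$. By (4.2), each $S\cap I_j$ lies in a single component. Since $S$ is bounded, each component has a *top index*, the largest $j$ for which it meets $I_j$. Different components have different top indices. Call an edge $pq$ of $S$ a *$j$-bridge* if $\pi(p)<j+1\le\pi(q)$.

*An integer $j$ is a top index if and only if $S\cap I_j\ne\emptyset$ and $S$ has no $j$-bridge.* To see this, let $u\in S\cap I_j$. If there is no $j$-bridge, the component of $u$ lies in $\{\pi<j+1\}$. Suppose instead that $pq$ is a $j$-bridge. Either $p\in I_j$, or (4.3) shows that $u$ is within $r/2+c\le r$ of $p$ or $q$. In both cases the component of $u$ contains $q$, so $j$ is not a top index.

With $\sup\emptyset=0$, put

$$\alpha_j(a,b)=\sup\{\phi_{ab}(p):p\in W\cap I_j\},$$

$$\alpha'_j(a,b)=\sup\big\{\min\{\phi_{ab}(p),\phi_{ab}(q)\}:\ p,q\in W,\ |pq|\le r,\ \pi(p)<j+1\le\pi(q)\big\}.$$

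Then $j$ is a top index of $S_t(a,b)$ exactly when $\alpha'_j\le t<\alpha_j$. Therefore

$$\Gamma_h(a,b)=\sum_{j\in\mathbb Z}\big(\alpha_j(a,b)-\alpha'_j(a,b)\big)_+ ,$$

with finitely many non-zero terms. Applied to $\mathbf q=(a,a;b,b)$, this also shows that the defining integrand is measurable and the integral is finite.

The sets over which these suprema are taken do not depend on the cross pair, and they involve only points with $|\pi-j|\le2r+1$. By (4.6), the $j$th term changes by $O(e^{-\kappa(\ell+|j|)})$ when $x$ is replaced by $y$, if $j\ge0$. The same holds when $z$ is replaced by $w$, if $j<0$. Summing over $j$ gives $\Box\Gamma_h(\mathbf q)=O(e^{-\kappa\ell})$. ∎

**Proposition 4.5.** *There is an invariant regular kernel $\Phi$ such that:*

1. *for $p_i\in E$, we have $\Phi(o,p_i)\to\infty$ if and only if $|op_i|\to\infty$;*
2. *for $x_i,y_i\in X$, we have $\Phi(x_i,y_i)\to\infty$ if and only if $d(x_i,y_i)\to\infty$.*

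*Proof.* Let $h_1$ and $h_2$ be the distance functions in $E$ to $Go$ and to $X$, respectively. Set

$$\Phi=\Gamma_{h_1}+\Gamma_{h_2}+\sum_{k\ge1}\frac{2^{-k}}{1+\|\Lambda_k\|}\Lambda_k .$$

By Lemma 4.1(2) the series converges pointwise, and so $\Phi$ is regular. The same lemma gives both "only if" statements.

Suppose $\Phi(o,p_i)$ is bounded. By Lemma 4.4, there is $k$ with $h_1<k$ on all the geodesics $[o,p_i]$. Lemma 4.3 then bounds $|op_i|$. This proves (1).

Suppose $\Phi(x_i,y_i)$ is bounded and $d(x_i,y_i)\to\infty$, so that $|x_iy_i|\to\infty$. If $\operatorname{dep}(x_i)$ had a bounded subsequence, invariance and Lemma 4.1(2) would contradict (1). Thus $\operatorname{dep}(x_i)\to\infty$. By Lemma 4.4, there is $k$ with $h_2<k$ on all the geodesics $[x_i,y_i]$.

Choose $p_i$ in the first half of $[x_i,y_i]$ with $|x_ip_i|\to\infty$, and $u_i\in X$ with $|u_ip_i|<k$. By coarse equivalence, we may let $|x_ip_i|$ grow so slowly that $d(x_i,u_i)\le\frac12\operatorname{dep}(x_i)$ for large $i$. Then $\operatorname{dep}(u_i)$, $d(u_i,x_i)$ and $d(u_i,y_i)$ tend to infinity. But $(x_i|y_i)_{u_i}\le k$, contradicting Proposition 3.1(3). ∎

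## 5. Proof of (a) ⇒ (b)

### Restoring the topology

For $x,y\in X$ and $0\le s\le2$, put

$$m_s(x,y)=\inf\{\Phi(x',y'):x',y'\in X,\ d(x,x')\le s,\ d(y,y')\le s\},\qquad\Psi=\int_0^1m_s\,ds .$$

The function $m_s$ is non-increasing in $s$, and $\Phi-C\le m_s\le\Phi$ by Lemma 4.1(2). Thus $\Psi=\Phi+O(1)$. Also $\Psi$ is invariant, symmetric, non-negative and zero on the diagonal.

If $\tau=d(x,x')\le1$, then $m_{s+\tau}(x',y)\le m_s(x,y)$. Hence

$$\Psi(x',y)-\Psi(x,y)\le\int_0^\tau m_s(x',y)\,ds-\int_1^{1+\tau}m_s(x',y)\,ds\le C\tau. \tag{5.1}$$

By Lemma 4.1(3), $\Psi$ satisfies the triangle inequality up to an additive constant. Put $\bar d=\min\{d,1\}$. Together with (5.1), this gives $C_1>0$ such that

$$\Psi(x,z)\le\Psi(x,y)+\Psi(y,z)+C_1\min\{\bar d(x,y),\bar d(y,z)\}.$$

For $0\le s\le t\le1$ we have $\sqrt{s+t}\le\sqrt s+\sqrt t-s/2$. Therefore

$$D=\Psi+2C_1\sqrt{\bar d}$$

is an invariant metric, and $D=\Phi+O(1)$. By (5.1), $D$ is comparable to $\sqrt d$ where $d\le1$. With Proposition 4.5(2), this shows that $D$ is equivalent to $d$.

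By Lemma 4.1(3), $(x|y)^D_o=\Phi(o,p)+O(1)$ for a point $p\in E$ with $|op|=(x|y)_o$. Propositions 4.5(1) and 3.1(2) now show that $(\cdot|\cdot)^D_o$ induces $Z$.

### Strong hyperbolicity

Label any four points of $X$ so that $\ell=\ell(x,y;z,w)\ge0$. Put

$$\Sigma_1=D(x,z)+D(y,w),\quad\Sigma_2=D(x,w)+D(y,z),\quad\Sigma_3=D(x,y)+D(z,w).$$

We claim that, for a uniform constant $C_2>0$,

$$|\Sigma_1-\Sigma_2|\le C_2e^{-\kappa\ell},\qquad-C_2\le\Sigma_i-\Sigma_3\le C_2(1+\ell)\quad(i=1,2). \tag{5.2}$$

For $\ell\le2F$, the first estimate follows from regularity of $\Phi$ and $D=\Phi+O(1)$. Suppose $\ell>2F$, and let $(a,b)$ be a cross pair. The inequality $(x|y)_p+(z|w)_p\ge\ell$ gives $(z|w)_a\ge\ell$ and $(x|y)_b\ge\ell$, so $|ab|\ge\ell$. In particular $\bar d(a,b)=1$, and $\Sigma_1-\Sigma_2=\Box\Psi(x,y;z,w)$.

The number $\ell(a,x;b,z)$ is one of $\ell$, $(z|w)_x$, $(x|y)_z$, $|xz|$, so it is at least $\ell$. The function $\ell(\cdot)$ is $1$-Lipschitz in each entry. Hence, if $d(a,a'),d(b,b')\le1$, then $\ell(a',x;b',z)\ge\ell-2F$, and regularity gives

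$$\Phi(a',b')=\Phi(a',z)+\Phi(x,b')-\Phi(x,z)+O(e^{-\kappa\ell}).$$

Take infima over $a'$ and $b'$, and integrate in $s$. On cross pairs, $\Psi(a,b)$ is then a function of $a$ plus a function of $b$, up to $O(e^{-\kappa\ell})$. This proves the first estimate.

For the second, let $p,q$ be the points of a geodesic $[x,z]$ at distances $(y|z)_x$ and $(w|z)_x$ from $x$. By (4.4) and hyperbolicity, $|xp|\le|xq|$ and $|pq|\le\ell+\delta$. Lemma 4.1 gives

$$\Sigma_2-\Sigma_3=2(w|z)^D_x-2(y|z)^D_x=2\Phi(p,q)+O(1),\qquad0\le\Phi(p,q)\le3\|\Phi\|(1+\ell+\delta).$$

The case $i=1$ follows from the first estimate. This proves (5.2).

Choose $\varepsilon>0$ with $\varepsilon C_2\le\min\{1,\kappa\}$, and put $P_i=e^{\varepsilon\Sigma_i/2}$. Then

$$P_3\le e^{1/2}\min\{P_1,P_2\}\le P_1+P_2,$$

$$|P_1-P_2|\le\tfrac\varepsilon2|\Sigma_1-\Sigma_2|\max\{P_1,P_2\}\le\tfrac12e^{-\kappa\ell}e^{(1+\kappa\ell)/2}P_3\le P_3 .$$

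These are the three Ptolemy inequalities for $e^{\varepsilon D/2}$. So $\varepsilon D$ is strongly hyperbolic, and Lemma 2.1 gives (b). ∎

## 6. The remaining assertions of Theorem A

Assume (b). Gromov products now refer to $D$. The function $v(x,y)=e^{-(x|y)_o}$ satisfies

$$|v(x,y)-v(x',y)|\le\min\{v(x,x'),D(x,x')\}.$$

By (2.1), it extends continuously to $Z\times Z$. The extension vanishes exactly at the pairs $(\xi,\xi)$ with $\xi\in\partial X$.

**Horofunctions** (compare the remark credited to Haïssinsky in [NS, §3]). The map

$$z\mapsto\beta_z:=D(\cdot,z)-D(o,z)=D(\cdot,o)+2\log v(\cdot,z)$$

extends continuously to $Z$. It is injective on $X$, since $z$ is the unique minimum point of $\beta_z$. Moreover, $\beta_z$ determines the zero set of $v(\cdot,z)$ in $Z$. That set is empty for $z\in X$ and equals $\{z\}$ for $z\in\partial X$. So the map is injective on $Z$, and $Z$ is the horofunction compactification.

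**(b) ⇒ (c).** Let $Y=E(X,D)$, which is complete, geodesic and hyperbolic. For $f\in Y$ with $f(o)\le R$, the function $\omega_f(x)=e^{(f(x)-D(o,x))/2}$ takes values in $[e^{-R/2},e^{R/2}]$. The equation defining $Y$ becomes

$$\omega_f(x)=\sup_{y\in X}\frac{v(x,y)}{\omega_f(y)} .$$

These functions are therefore uniformly equicontinuous on the totally bounded space $(X,\sigma)$. By Arzelà–Ascoli, balls in $Y$ are totally bounded. Hence $Y$ is proper. (A related construction of proper fillings appears in [Bi].)

If $g_i\to g$ in $G$, then $(g_if)$ is bounded in $Y$ and converges pointwise to $gf$. Since $Y$ is proper, it converges in $Y$. Thus the isometric action on $Y$ is continuous. It is proper because the orbit map of $o$ is proper.

For each $f\in Y$ there is $x\in X$ with $D(o,x)-f(x)\ge f(o)-2$, that is, $(x|f)_o\ge f(o)-1$. So every point of $\partial Y$ is a limit of points of $X$. The closure of $X$ in $Y\cup\partial Y$ is therefore $X\cup\partial Y$. This compactification is induced by $(\cdot|\cdot)_o$, so it equals $Z$ by Lemma 2.1.

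**(c) ⇒ (a).** This direction is standard. Identify $Z$ with its image and use the metric of $Y$. The inequality $(x|y)_o\ge d_Y(o,x)-d_Y(x,y)$ gives (H).

Let $(g_i)$ have no convergent subsequence. By properness, we may assume $g_io\to a$ and $g_i^{-1}o\to b$ with $a,b\in\partial X$. Then

$$(g_ix|g_io)_o=d_Y(o,g_io)-(x|g_i^{-1}o)_o\to\infty$$

uniformly for $x\in X$ outside any neighbourhood of $b$. Since $X$ is dense in $Z$, it follows that $g_i\to a$ uniformly on compact subsets of $Z\setminus\{b\}$. This completes the proof of Theorem A. ∎

## 7. Proofs of the corollaries

*Proof of Corollary B.* The first assertion is Theorem A with $G$ trivial. By [FOY, Theorem 1.12], a controlled product defines a coarse compactification $Z$. Choose $D$ for this $Z$. By Lemma 2.1, $(\cdot|\cdot)^D_o$ is a controlled product with the same compactification. The two products are coarsely equivalent by [FOY, Corollary 3.5]. ∎

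*Proof of Corollary C.* We realize $M$ equivariantly as a corona, using a variant of the usual compactification of the space of triples.

*The compactification.* Let $M'$ be the closed set of non-isolated points of $M$. Suppose $(g_i)$ collapses, with points $a,b$. The images of two distinct points of $M\setminus\{b\}$ both tend to $a$, so $a\in M'$. The inverse sequence collapses with $a$ and $b$ exchanged, so $b\in M'$ too.

For $m\in M'$, let $S_m\subset M^3$ be the set of triples with at least two entries equal to $m$. Let $Z$ be the quotient of $M^3\times[0,1]$ in which each set $S_m\times[0,1]$ is identified to a point. The equivalence relation is closed, so $Z$ is compact and metrizable. The diagonal action on $M^3$ induces a continuous action on $Z$.

The map $m\mapsto[m,m,m,0]$ embeds $M$ equivariantly in $Z$. The open set $X=Z\setminus M$ is dense: isolated points of $M$ are approached along the interval coordinate, and the other points by triples with distinct entries.

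Suppose $(g_i)$ collapses on $M$, with points $a,b$, and let $z_i\to z\ne b$ in $Z$. Any subsequence of $(z_i)$ has a further subsequence with convergent lifts to $M^3\times[0,1]$. Two entries of the limiting triple differ from $b$, so the corresponding entries of the translated triples tend to $a$. Hence $g_iz_i\to a$. So the action on $Z$ is a convergence action. Since $a,b\in M$, the action on $X$ is proper.

*The metric.* By [AMN], a proper action of a locally compact group on a locally compact, $\sigma$-compact, metrizable space preserves a proper compatible metric. Let $d_1$ be such a metric on $X$, fix $o\in X$, and put $\tau(x)=d_1(x,Go)$. Choose a compatible metric $\sigma\le1$ on $Z$.

The invariant metric $\hat\sigma(x,y)=\sup_g\sigma(gx,gy)$ is continuous on $X$. Indeed, if $x_i\to x\in X$, then $\sigma(g_ix_i,g_ix)\to0$ along any convergent or collapsing sequence $(g_i)$. Define

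$$d(x,y)=d_1(x,y)+\sup_{u\in X}|\tau(x)\hat\sigma(x,u)-\tau(y)\hat\sigma(y,u)| .$$

The second term is a continuous invariant pseudometric, so $d$ is a proper compatible invariant metric. Taking $u=y$ gives $d(x,y)\ge\tau(x)\sigma(x,y)$.

To check (H), let $x_i\to\xi\in M$ with $d(x_i,y_i)$ bounded. It suffices to find, in each subsequence, a further one with $\sigma(x_i,y_i)\to0$. If $\tau(x_i)\to\infty$, use the last inequality. If $\tau(x_i)$ is bounded, then $x_i,y_i\in g_iK$ for a compact set $K\subset X$ and elements $g_i$ leaving every compact subset of $G$. Along a collapsing subsequence, $\operatorname{diam}_\sigma g_iK\to0$.

*Conclusion.* Theorem A applies, and (c) gives assertion 2. For assertion 1, let $\varrho$ be the restriction to $M\times M$ of the function $v$ of Section 6. Strong hyperbolicity gives the triangle and Ptolemy inequalities for $v$ on $X$, and hence for $\varrho$. As a continuous metric on a compact space, $\varrho$ is compatible with the topology. Finally, invariance of $D$ gives

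$$v(gx,gy)^2=e^{-\beta_x(g^{-1}o)}\,e^{-\beta_y(g^{-1}o)}\,v(x,y)^2\qquad(x,y\in X).$$

Passing to the boundary proves the formula, with $|g'|(\xi)=e^{-\beta_\xi(g^{-1}o)}$. ∎

## References

[AMN] H. Abels, A. Manoussos, G. Noskov, *Proper actions and proper invariant metrics*, J. London Math. Soc. 83 (2011).

[Bi] K. Biswas, *Quasi-metric antipodal spaces and maximal Gromov hyperbolic spaces*, arXiv:2109.03725.

[BS] M. Bonk, O. Schramm, *Embeddings of Gromov hyperbolic spaces*, Geom. Funct. Anal. 10 (2000).

[Bou] M. Bourdon, *Structure conforme au bord et flot géodésique d'un CAT(−1)-espace*, Enseign. Math. 41 (1995).

[Bo] B. H. Bowditch, *A topological characterisation of hyperbolic groups*, J. Amer. Math. Soc. 11 (1998).

[DZ] L. Ding, A. Zalloum, *Recognizing convergence actions as proper isometric actions on hyperbolic spaces*, arXiv:2610.36211.

[EMN] A. Eskenazis, M. Mendel, A. Naor, *Nonpositive curvature is not coarsely universal*, Invent. Math. 217 (2019).

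[Fr] A. H. Frink, *Distance functions and the metrization problem*, Bull. Amer. Math. Soc. 43 (1937).

[FOY] T. Fukaya, S. Oguni, T. Yamauchi, *Coarse compactifications and controlled products*, arXiv:1810.08720.

[GS] P. Grzegrzolka, J. Siegert, *Boundaries of coarse proximity spaces and boundaries of compactifications*, arXiv:1812.09802.

[Ham] U. Hamenstädt, *Bounded cohomology and isometry groups of hyperbolic spaces*, arXiv:math/0507097.

[Har] E. Hartmann, *Coarse compactifications of proper metric spaces*, arXiv:2009.08147.

[L] U. Lang, *Injective hulls of certain discrete metric spaces and groups*, J. Topol. Anal. 5 (2013); arXiv:1107.5971.

[M] I. Mineyev, *Metric conformal structures and hyperbolic dimension*, Conform. Geom. Dyn. 11 (2007).

[NS] B. Nica, J. Špakula, *Strong hyperbolicity*, Groups Geom. Dyn. 10 (2016); arXiv:1408.0250.
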